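\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DK}{D^{\mathrm{K}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal mixing of Kawasaki dynamics\\ beyond the uniqueness threshold in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Bodineau and Dagallier proved that Kawasaki dynamics of the canonical Ising model on a random $d$-regular graph mixes in $O(N\log^6N)$ steps if $\beta<1/(8\sqrt{d-1})$, which exceeds the tree uniqueness threshold once $d\geq 66$.
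We prove fast mixing whenever $(2\sqrt{d-1}-1)\tanh\beta<1$. This range exceeds the uniqueness threshold for every $d\geq3$. At any fixed density of plus spins, the mixing time has the optimal order $N\log N$.
The main step is a general criterion: on locally tree-like graphs, below the reconstruction threshold, positivity of the Bethe Hessian implies a covariance bound that is uniform in the external field.
\end{abstract}

\section{Introduction and results}

Section~\ref{sec:rrg} describes the result for random regular graphs. The three general theorems from which it follows are stated in Section~\ref{sec:general}.

\subsection{Result for random regular graphs}\label{sec:rrg}

The Ising model on the $d$-regular tree has two thresholds, the uniqueness threshold $\beta_c=\artanh(1/(d-1))$ and the reconstruction threshold $\beta_r=\artanh(1/\sqrt{d-1})$.
On a random $d$-regular graph with $N$ vertices, Glauber dynamics of the ferromagnet is fast below $\beta_c$ \cite{MS} and exponentially slow above it \cite{GM}.
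Kawasaki dynamics exchanges neighbouring spins, so it never has to cross the bottleneck in the magnetisation.
Bauerschmidt, Bodineau and Dagallier \cite{BBD} showed that it mixes in $O(N\log^6N)$ steps for $\beta<1/(8\sqrt{d-1})$, and conjectured fast mixing for all $\beta<\beta_r$ and $d\geq 3$.
To our knowledge theirs is still the best result beyond $\beta_c$; see the recent discussions in \cite{GPY,PS,BHLLR}.

We improve both the range of temperatures and the rate. Set
\[
 \beta_*=\artanh\frac{1}{2\sqrt{d-1}-1}.
\]

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $0<\beta<\beta_*$. With high probability, Kawasaki dynamics of the canonical Ising model (ferromagnetic or antiferromagnetic) on a random $d$-regular graph has the following properties.
Uniformly in the magnetisation, it has relaxation time $O(N)$ and mixes in $O(N\log^2N)$ steps.
If the magnetisation per site is bounded away from $\pm1$, the mixing time is $\Theta(N\log N)$.
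\end{theorem}

Corollary~\ref{cor:rrg} gives a precise version, which includes a log-Sobolev inequality and allows bounded external fields.

\paragraph{About the condition on $\beta$}
The condition $\beta<\beta_*$ is the uniqueness condition $(d-1)\tanh\beta<1$ with the top eigenvalue $d$ of the graph replaced by the edge $2\sqrt{d-1}$ of the remaining spectrum.
Since $2\sqrt{d-1}<d$, we have $\beta_*>\beta_c$ for all $d\geq3$. As $d\to\infty$, the range of \cite{BBD} is enlarged by a factor $4$.
\begin{center}
\begin{tabular}{c|cccc}
$d$ & $1/(8\sqrt{d-1})$ & $\beta_c$ & $\beta_*$ & $\beta_r$\\ \hline
$3$ & $0.088$ & $0.549$ & $0.614$ & $0.881$\\
$4$ & $0.072$ & $0.347$ & $0.431$ & $0.658$\\
$10$ & $0.042$ & $0.112$ & $0.203$ & $0.347$
\end{tabular}
\end{center}
We do not prove the full conjecture. The interval $[\beta_*,\beta_r)$ remains open, and $\beta_*/\beta_r\to1/2$ as $d\to\infty$.

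\paragraph{Further related literature}
The free energy and local limit of the canonical ferromagnet on a random regular graph are known up to $\beta_r$ \cite{GPY}.
On arbitrary graphs of bounded degree, Kawasaki dynamics with long-range exchanges is fast below $\beta_c$ and can be slow above it \cite{KPPY}.

More is known without the constraint on the magnetisation.
Glauber dynamics of the antiferromagnet on a random regular graph mixes in $O(N\log N)$ steps in the range of \cite{BBD}, by \cite{AKV}. Its partition function can be approximated up to $\beta_r$, by methods that do not give a sampler \cite{BHLLR,CWZ}.
Spectral criteria for the Glauber spectral gap of two-spin systems are given in \cite{CCCYZ,GSZ}; the one for the hard-core model in \cite{CCCYZ} has the same shape as (SC) below.
For the Sherrington--Kirkpatrick model, a Glauber spectral gap was obtained up to half of the critical inverse temperature \cite{Wang,GSZ}, then slightly beyond \cite{BLO}, and a recent preprint covers the whole high temperature phase \cite{OAI}.
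None of these results is used here.

\subsection{General results for conservative dynamics}\label{sec:general}

\subsubsection{Canonical Ising model and Dirichlet forms}

Let $G=([N],E)$ be a simple $d$-regular graph with $d\geq3$. Let $A$ be a signed adjacency matrix of $G$: it is symmetric, with entries $\pm1$ on edges and $0$ elsewhere. The signs are all $+$ for the ferromagnet and all $-$ for the antiferromagnet.
Let $\Omega_{N,k}\subset\{\pm1\}^N$ be the set of configurations with $k$ plus spins. By flipping all spins we may and do assume $1\leq k\leq N/2$.
The canonical Ising measure with field $h\in\R^N$ is
\begin{equation}
 \nu_{\beta,h}(\sigma)\propto e^{\frac\beta2(\sigma,A\sigma)+(h,\sigma)},\qquad \sigma\in\Omega_{N,k}.
\end{equation}
Write $\sigma^{ij}$ for $\sigma$ with the spins at $i$ and $j$ exchanged, and $\nabla_{ij}F(\sigma)=F(\sigma^{ij})-F(\sigma)$.
One step of Kawasaki dynamics for a measure $\nu$ picks a uniformly random edge $ij$ and moves to $\sigma^{ij}$ with probability $\nu(\sigma^{ij})/(\nu(\sigma)+\nu(\sigma^{ij}))$.
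The mean-field and Kawasaki Dirichlet forms are
\begin{equation}
 D_\nu(F)=\frac1N\sum_{i,j}\E_\nu[(\nabla_{ij}F)^2],\qquad
 \DK_\nu(F)=\sum_{ij\in E}\E_\nu[(\nabla_{ij}F)^2].
\end{equation}
As usual, $\ent_\nu(F)=\E_\nu[F\log F]-\E_\nu[F]\log\E_\nu[F]$. Inequalities between symmetric matrices are meant as quadratic forms, $\|\cdot\|$ is the operator norm, $|\cdot|$ is the Euclidean norm, and $\one=(1,\dots,1)$.

\subsubsection{Conditions}

For $t>0$ and $m\in(-1,1)^N$, put $s_i=\sqrt{1-m_i^2}$. For an edge $ij$, define $\rho_{ij}\in(0,1)$ by
\begin{equation}\label{e:rho}
 \rho_{ij}+\frac1{\rho_{ij}}=\frac{2(\coth 2t-A_{ij}m_im_j)}{s_is_j}.
\end{equation}
The \emph{Bethe Hessian} $H=H_t(m)$ is the matrix with entries
\begin{equation}\label{e:H}
 H_{ii}=\frac1{s_i^2}\Big(1+\sum_{j\sim i}\frac{\rho_{ij}^2}{1-\rho_{ij}^2}\Big),\qquad
 H_{ij}=-\frac{A_{ij}}{s_is_j}\,\frac{\rho_{ij}}{1-\rho_{ij}^2}\quad(ij\in E),
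\end{equation}
and zero elsewhere. It is the Hessian of the Bethe free energy as a function of the magnetisations, see \cite{WF}, but we only use the explicit formula.

\medskip\noindent\textbf{Spectral condition (SC).}
For some $\lambda\geq2\sqrt{d-1}$, one has $A\leq\lambda I+\frac dN\one\one^T$ and $(\lambda-1)\tanh\beta<1$.

\medskip\noindent\textbf{Bethe condition (BC).}
One has $\beta<\beta_r$ and, for some $\delta>0$,
\[
 H_t(m)+\frac{td}N\one\one^T\geq\delta I\qquad\text{for all }t\in(0,\beta],\ m\in(-1,1)^N.
\]

\noindent\textbf{Covariance condition (CC).}
For some $\chi$, one has $\|\cov(\nu_{\beta,h})\|\leq\chi$ for all $h\in\R^N$.

\medskip
The last condition is that of \cite{BBD}, required here only at the temperature of interest.

\subsubsection{Main results for mean-field dynamics}

Call $G$ \emph{$\ell$-tangle-free} if each ball of radius $\ell$ induces a subgraph with at most one cycle.

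\begin{proposition}\label{prop:SC}
(SC) implies (BC) with $\delta=1-\lambda\tanh\beta/(1+\tanh\beta)>0$.
\end{proposition}

\begin{theorem}\label{thm:cov}
Given $d,\beta,\delta$, there are $\ell$ and $\chi$ with the following property. If $G$ is $\ell$-tangle-free and (BC) holds, then (CC) holds with constant $\chi$ for every $k$.
\end{theorem}

\begin{theorem}\label{thm:lsi}
Assume (CC) and $\max_i|h_i|\leq\bar h$. Then $\nu=\nu_{\beta,h}$ satisfies, with $C=C(d,\beta,\bar h,\chi)$,
\begin{equation}\label{e:lsi}
 \var_\nu(F)\leq CD_\nu(F),\qquad \ent_\nu(F^2)\leq C\log(N/k)\,D_\nu(F).
\end{equation}
This holds on every graph of maximal degree at most $d$.
\end{theorem}

The factor $\log(N/k)$ is needed already at $\beta=0$ \cite{LY}. It replaces the factor $\log N$ of \cite{BBD}. For nearest-neighbour models with bounded fields, this answers the third open question there.

\subsubsection{Main results for Kawasaki dynamics}

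The next theorem removes a factor $\log^4N$ from the comparison of Dirichlet forms in \cite{BBD}, and so answers the fourth open question there.
For the uniform measure, comparisons with the complete graph are obtained in \cite{AK,HKS} from the octopus inequality. Our argument is elementary and allows interactions.

\begin{theorem}\label{thm:comp}
Suppose that the second largest eigenvalue of the unsigned adjacency matrix of $G$ is at most $\lambda<d$. Let $\nu$ be a probability measure on $\Omega_{N,k}$ with $\nu(\sigma^{ij})\leq\bar B\nu(\sigma)$ for all $\sigma,i,j$. Then
\[
 D_\nu(F)\leq C(d,\lambda,\bar B)\,\DK_\nu(F).
\]
\end{theorem}

\begin{corollary}\label{cor:rrg}
Let $d\geq3$, $0<\beta<\beta_*$ and $\bar h<\infty$. There is $C=C(d,\beta,\bar h)$ such that, with high probability, the following holds on a random $d$-regular graph for the ferromagnet and the antiferromagnet, for all $1\leq k\leq N/2$ and all $h$ with $\max_i|h_i|\leq\bar h$:
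\begin{equation}\label{e:cor}
 \var_\nu(F)\leq C\DK_\nu(F),\qquad \ent_\nu(F^2)\leq C\log(N/k)\,\DK_\nu(F).
\end{equation}
Kawasaki dynamics mixes in at most $CN\log N\log(N/k)$ steps. If $k/N$ is bounded below, it needs at least a constant times $N\log N$ steps.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rrg}]
Choose $\lambda\in(2\sqrt{d-1},d)$ with $(\lambda-1)\tanh\beta<1$.
With high probability, all nontrivial eigenvalues of $G$ lie in $[-\lambda,\lambda]$ \cite{Fri}, and $G$ is $\ell$-tangle-free for any fixed $\ell$ \cite[Lemma~2.1]{LS}.
Thus (SC) holds for both choices of sign. Proposition~\ref{prop:SC} and Theorems~\ref{thm:cov}--\ref{thm:comp} give \eqref{e:cor}.

The transition matrix of the dynamics is an average of orthogonal projections, so it is positive semidefinite. Its Dirichlet form is comparable to $\DK_\nu/N$.
For such a chain, the mixing time is at most a constant times the inverse log-Sobolev constant times $\log\log(1/\min\nu)$ \cite{DSC}. Here $\log(1/\min\nu)=O(N)$, which gives the upper bound.
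The lower bound is proved in Appendix~\ref{app}.
\end{proof}

\subsection{Proof overview}

As in \cite{BB,CE,BBD}, a covariance bound that is uniform in the field yields functional inequalities through a Gaussian decomposition of the measure. What is new is the way this bound is obtained.

We first replace the constraint on the magnetisation by a weak quadratic penalty.
Suppose that the penalised measure satisfies a Poincar\'e inequality with some constant $K$, however large.
A spin at distance $R$ has influence at most $(\tanh\beta)^R$, and the \emph{squares} of these influences are summable when $\beta<\beta_r$.
From this we deduce that the Bethe Hessian, with the penalty added, approximately inverts the covariance matrix in operator norm.
Hence the covariance is bounded by a constant that does not depend on $K$, and a continuity argument in the temperature closes the loop.
For the Sherrington--Kirkpatrick model, the analogous role of the TAP Hessian is established by other methods in \cite{EG,BXY}.
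The hard constraint is then restored by a local limit theorem, as was done in \cite{JMPV,KPPY} using zero-freeness. All this is in Section~\ref{sec:cov}.

In Section~\ref{sec:lsi} we decompose the canonical measure into uniform measures, for which the log-Sobolev constant is known. Section~\ref{sec:comp} compares the Dirichlet forms without counting long paths.

\subsection{Open questions}

1. Does fast mixing extend to $\beta_r$? The restriction $\beta<\beta_*$ enters only through Proposition~\ref{prop:SC}. For large $d$ we doubt that (BC) holds all the way, because the TAP free energy is not concave on the whole high temperature phase \cite{GSS}.

\smallskip\noindent
2. Is the mixing time $O(N\log N)$ also when $k=o(N)$?

\section{Proof of the covariance bound}\label{sec:cov}

For $t\in[0,\beta]$, let $\mu_{t,h}$ be the probability measure on all of $\{\pm1\}^N$ given by
\begin{equation}
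 \mu_{t,h}(\sigma)\propto e^{\frac t2(\sigma,\bar A\sigma)+(h,\sigma)},\qquad \bar A=A-\frac dN\one\one^T.
\end{equation}
Conditioning $\mu_{\beta,h}$ on $\Omega_{N,k}$ gives $\nu_{\beta,h}$. We write $\partial_iF=\frac12(F|_{\sigma_i=1}-F|_{\sigma_i=-1})$.

\subsection{Decomposition of the measure}

The following is the conservation of entropy along stochastic localisation, due to Chen and Eldan \cite{CE}.

\begin{lemma}\label{lem:loc}
Let $\sigma$ have law $\varpi$ on $\{\pm1\}^N$, let $\Gamma\geq0$ be a matrix, and let $Y_s=s\Gamma\sigma+\Gamma^{1/2}\mathsf{B}_s$ with $\mathsf B$ an independent standard Brownian motion. Given $(Y_r)_{r\leq s}$, the law of $\sigma$ is
\[
 \varpi_s(\sigma)\propto\varpi(\sigma)e^{(Y_s,\sigma)-\frac s2(\sigma,\Gamma\sigma)}.
\]
Suppose that $\|\cov(\varpi_s)\|\leq\chi$ for all $s\leq T$ and all values of $Y_s$ in $\R^N$. Then
\[
 \ent_\varpi(F)\leq e^{\chi\|\Gamma\|T}\,\E[\ent_{\varpi_T}(F)],\qquad
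 \var_\varpi(F)\leq e^{\chi\|\Gamma\|T}\,\E[\var_{\varpi_T}(F)].
\]
\end{lemma}

\begin{proof}
The assumption makes linear functions sub-Gaussian under $\varpi_s$. By the entropy inequality, $|\cov_{\varpi_s}(F,\sigma)|^2\leq2\chi\,\E_{\varpi_s}[F]\ent_{\varpi_s}(F)$.
By It\^o's formula,
\[
 -\frac{d}{ds}\E[\ent_{\varpi_s}(F)]=\frac12\E\bigg[\frac{|\Gamma^{1/2}\cov_{\varpi_s}(F,\sigma)|^2}{\E_{\varpi_s}[F]}\bigg]\leq\chi\|\Gamma\|\,\E[\ent_{\varpi_s}(F)].
\]
Integrate in $s$. The variance bound follows by expanding the entropy bound around $F=1$.
\end{proof}

Let $\chi(t)=\sup_h\|\cov(\mu_{t,h})\|$. Take $\varpi=\mu_{t,h}$ and $\Gamma=\bar A+2dI$, so that $0\leq\Gamma\leq3dI$. Then $\varpi_s=\mu_{t-s,h+Y_s}$, and $\mu^Y:=\varpi_t$ is a product measure. If $\chi(s)\leq\chi$ for all $s\leq t$, then with $K=e^{3d\beta\chi}$,
\begin{equation}\label{e:varcons}
 \var_{\mu_{t,h}}(F)\leq K\,\E[\var_{\mu^Y}(F)].
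\end{equation}
By tensorisation of the variance, this implies the Poincar\'e inequality
\begin{equation}\label{e:P}
 \var_{\mu_{t,h}}(F)\leq K\sum_i\E_{\mu_{t,h}}[(\partial_iF)^2].
\end{equation}

\subsection{The Bethe Hessian}

Consider a two-spin Ising measure with coupling $t$, means $m_i,m_j$ and covariance $c$. Its probabilities are $\frac14((1+m_i\sigma_i)(1+m_j\sigma_j)+c\sigma_i\sigma_j)$. Their cross ratio equals $e^{4t}$, and this rearranges to $s_i^2s_j^2+c^2=2c(\coth2t-m_im_j)$.
Thus $A_{ij}\rho_{ij}$ is the correlation coefficient across the edge $ij$ in any Ising model on a tree with couplings $tA$ and magnetisations $m$.

For a given edge, abbreviate $\rho=\rho_{ij}$, $u=s_is_j$ and $p=A_{ij}m_im_j$. Then $u\leq1-|p|$, so \eqref{e:rho} gives $\rho\leq\tanh t$. With $\tau=\tanh2t$ and $\Delta=\sqrt{(1-\tau p)^2-\tau^2u^2}\geq1-\tau$, we have
\[
 \rho=\frac{\tau u}{1-\tau p+\Delta},\qquad H_{ij}=-\frac{A_{ij}\tau}{2\Delta}.
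\]
Consequently:
\begin{equation}\label{e:cont}
 \text{$H_{ij}$ $(j\neq i)$ and $1/H_{ii}$ extend continuously to $t\in[0,\beta]$, $m\in[-1,1]^N$.}
\end{equation}
Each of them depends on at most $d+1$ coordinates of $m$, and $1/H_{ii}\leq s_i^2\leq 1$.

We prove Proposition~\ref{prop:SC} edge by edge. Edgewise decompositions of the Bethe Hessian also appear in \cite{LKP}.

\begin{proof}[Proof of Proposition~\ref{prop:SC}]
Since $\lambda-1\geq\sqrt{d-1}$, we have $\beta<\beta_r$. Let $t\leq\beta$, $\theta=\tanh t$ and $\kappa=\theta/(1+\theta)$. Then $\kappa\leq t$ and $\lambda\kappa\leq1-\delta$. It therefore suffices to show that
\begin{equation}\label{e:bethe}
 H_t(m)\geq I-\kappa A .
\end{equation}
Put $\omega=d\kappa^2\leq d/(4(d-1))$. We will use that
\begin{equation}\label{e:omega}
 \omega(3-\theta)\leq1 .
\end{equation}
This is clear if $\omega\leq1/3$. Otherwise $d=3$ and $\kappa>1/3$, so $\theta>1/2$ and $\omega(3-\theta)\leq\frac38\cdot\frac52<1$.

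For an edge $ij$ let $\rho,u,p$ be as above and $r=\rho^2/(1-\rho^2)$. With $x_i=s_iz_i$,
\[
 (x,(H-I+\kappa A)x)=\sum_{ij\in E}\Big[\Big(r+\frac{m_i^2}d\Big)z_i^2+\Big(r+\frac{m_j^2}d\Big)z_j^2-2A_{ij}\Big(\frac r\rho-\kappa u\Big)z_iz_j\Big].
\]
We show that the determinant of each summand is nonnegative. Using $m_i^2+m_j^2=1+p^2-u^2$ and $r^2/\rho^2-r^2=r$, this determinant equals
\begin{equation}\label{e:det}
 \frac rd\Big[1+p^2+\frac{p^2}{dr}-\omega y^2-(1-\omega)u^2\Big],\qquad y=\frac1\kappa-\frac u\rho .
\end{equation}
Equation \eqref{e:rho} reads $u/\rho+u\rho=\theta+1/\theta-2p$, so $y=1-\theta+2p+u\rho$. As $0\leq u\rho\leq\theta(1-|p|)$, this gives $|y|\leq1+(2-\theta)|p|$. Together with $u\leq1-|p|$ and \eqref{e:omega},
\[
 \omega y^2+(1-\omega)u^2-1-p^2\leq2|p|\big(\omega(3-\theta)-1\big)+p^2\omega(3-\theta)(1-\theta)\leq p^2(1-\theta).
\]
On the other hand, $\rho\leq\theta$ and \eqref{e:omega} give
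\[
 \frac1{dr}\geq\frac{1-\theta^2}{d\theta^2}=\frac{1-\theta}{\omega(1+\theta)}\geq1-\theta .
\]
So \eqref{e:det} is nonnegative, which proves \eqref{e:bethe}.
\end{proof}

The next lemma splits a row of $H$, applied to the spins, into two parts. The first is adapted to integration by parts at $v$. The second cannot be detected from a single branch at $v$.

\begin{lemma}\label{lem:star}
Let $\tE$ be the expectation of an Ising model with couplings $tA$, $t\leq\beta$, and arbitrary fields, on a tree that contains $v$ and its $d$ neighbours. Let $m$ be its magnetisations and $H=H_t(m)$. Then
\[
 Z_v:=\frac{(H(\sigma-m))_v}{H_{vv}}=\Xi_v+Q_v,
\]
where $\Xi_v$ and $Q_v$ are functions of $\sigma_v$ and $(\sigma_u)_{u\sim v}$, bounded by $C(d,\beta)$, such that
\begin{equation}\label{e:star}
 \tE[\Xi_v\,|\,(\sigma_u)_{u\sim v}]=0,\qquad \tE[\Xi_v\sigma_v]=\frac1{H_{vv}},\qquad \tE[Q_v\,|\,\sigma_v,\sigma_u]=0\quad(u\sim v).
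\end{equation}
\end{lemma}

\begin{proof}
Write $\mathsf p$ for marginal and conditional probabilities. Let $\hat\sigma_i=(\sigma_i-m_i)/s_i$ and $\varrho_u=A_{vu}\rho_{vu}$. By \eqref{e:H},
\[
 s_vH_{vv}Z_v=\hat\sigma_v+\sum_{u\sim v}\frac{\varrho_u(\varrho_u\hat\sigma_v-\hat\sigma_u)}{1-\varrho_u^2}.
\]
Given $\sigma_v$, the terms of the sum are independent and centred. Hence
\begin{equation}\label{e:Zcond}
 H_{vv}\,\tE[Z_v\,|\,\sigma_v,\sigma_u]=\frac{\sigma_v-\tE[\sigma_v|\sigma_u]}{s_v^2(1-\varrho_u^2)} .
\end{equation}
The denominator is the mean of $\var(\sigma_v|\sigma_u)$. Thus $q_u(\sigma_u)=\mathsf p(\sigma_u)\var(\sigma_v|\sigma_u)/(s_v^2(1-\varrho_u^2))$ is a probability distribution on $\{\pm1\}$. Define
\[
 \Xi_v=\frac{\sigma_v}{2H_{vv}\,\mathsf p(\sigma_v)}\prod_{u\sim v}\frac{q_u(\sigma_u)}{\mathsf p(\sigma_u|\sigma_v)} .
\]
The product of $\Xi_v$ with the joint law of the $d+1$ spins is $\sigma_v\prod_uq_u(\sigma_u)/(2H_{vv})$. This gives the first two identities, and also
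\[
 H_{vv}\,\tE[\Xi_v\,|\,\sigma_v,\sigma_u]=\frac{\sigma_v\,q_u(\sigma_u)}{2\,\mathsf p(\sigma_v,\sigma_u)}=\frac{2\sigma_v\,\mathsf p(-\sigma_v|\sigma_u)}{s_v^2(1-\varrho_u^2)},
\]
which equals \eqref{e:Zcond}. Finally, $H_{vv}\mathsf p(\sigma_v)\geq\mathsf p(\sigma_v)/s_v^2\geq1/4$ and $q_u(\sigma_u)\leq e^{4\beta}\mathsf p(\sigma_u)\leq e^{8\beta}\mathsf p(\sigma_u|\sigma_v)$, so $\Xi_v$ is bounded. So is $Z_v$, by \eqref{e:cont}.
\end{proof}

\subsection{Consequences of an a priori Poincar\'e inequality}

The key estimate is the following.

\begin{proposition}\label{prop:boot}
There is $\chi_0=\chi_0(d,\beta,\delta)\geq1$ such that for every $K\geq1$ there is $\ell=\ell(d,\beta,\delta,K)$ with the following property.
If $G$ is $\ell$-tangle-free, (BC) holds, and $\mu_{t,h}$ satisfies \eqref{e:P} for some $t\in(0,\beta]$ and $h\in\R^N$, then $\|\cov(\mu_{t,h})\|\leq\chi_0$.
\end{proposition}

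In this subsection and the next we work under these assumptions, and $\E,\var,\cov$ refer to $\mu=\mu_{t,h}$. Put
\[
 \theta=\tanh\beta,\qquad\alpha=(d-1)\theta^2<1,\qquad\varepsilon=\frac{td}N,\qquad M=(\one,\sigma).
\]
Constants $C$ depend only on $d,\beta,\delta$, and any further dependence is shown by a subscript. A term $o(1)$ tends to zero as $\ell\to\infty$ with $K$ and the other length scales fixed, uniformly in $G,t,h$. Note that $N>\ell$, since each component of $G$ contains more than one cycle.

For $B\subset[N]$, let $\gamma_B$ be the conditional expectation given the spins outside $B$ in the \emph{nearest-neighbour} Ising model with couplings $tA$ and field $h'=h-\varepsilon\E[M]\one$. The first lemma says that $\gamma_B$ describes $\mu$ locally, up to a Lagrange multiplier.

\begin{lemma}\label{lem:ibp}
Let $B_i$ be nonempty sets of at most $n$ vertices, with each vertex in at most $n$ of them. Let $f_i$ depend only on the spins in $B_i$ and at its neighbours, with $|f_i|\leq b_i$. Then $|\E[f_i-\gamma_{B_i}f_i]|\leq C_{K,n}N^{-1/2}b_i$. Moreover, for $g=(a,\sigma)$ and $\tilde a=a-\varepsilon\cov(M,g)\one$,
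\begin{equation}\label{e:ibp}
 \sum_i\cov(f_i-\gamma_{B_i}f_i,\,g)=\sum_i\sum_{u\in B_i}\tilde a_u\,\E[\cov_{\gamma_{B_i}}(f_i,\sigma_u)]+O_{K,n}(N^{-1/2})\,|a||b| .
\end{equation}
\end{lemma}

\begin{proof}
A bar denotes centring under $\mu$. Applying \eqref{e:P} to $g$ and to $\bar g^2$ gives
\begin{equation}\label{e:L4}
 \|\bar g\|_4\leq C_K|a| .
\end{equation}
In particular $X=\varepsilon\bar M$ satisfies $\|X\|_4\leq C_KN^{-1/2}$, and $|\tilde a|\leq C_K|a|$.

Given the spins outside $B_i$, the measure $\mu$ is $\gamma_{B_i}$ tilted by $\exp(-X\sum_{u\in B_i}\sigma_u+O_n(\varepsilon))$. Write $c_{iu}=\cov_{\gamma_{B_i}}(f_i,\sigma_u)$. Taylor expansion gives
\begin{align*}
 \cov(f_i,\sigma_u\,|\,\sigma_{B_i^c})&=c_{iu}+O_n\big(b_i(|X|+\varepsilon)\big),\\
 \E[f_i\,|\,\sigma_{B_i^c}]&=\gamma_{B_i}f_i-X\sum_{u\in B_i}c_{iu}+O_n\big(b_i(X^2+\varepsilon)\big).
\end{align*}
The first claim follows. For the second, insert these expansions into the law of total covariance for $\cov(f_i,g)$ and sum over $i$.
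The error terms contribute $O_{K,n}(N^{-1/2})|a||b|$, because $\sum_ib_i\leq\sqrt{nN}\,|b|$ and $\|X^2+\varepsilon\|_2\leq C_K/N$.
With $\Psi=\sum_i\sum_{u\in B_i}c_{iu}$, the main terms are $\sum_{i,u}a_u\E[c_{iu}]-\cov(X\Psi,g)$, and
\[
 \cov(X\Psi,g)=\varepsilon\cov(M,g)\,\E[\Psi]+\E[X\bar\Psi\bar g].
\]
Since $\Psi$ is a sum of local functions, \eqref{e:P} gives $\|\bar\Psi\|_2\leq C_{K,n}|b|$. By H\"older's inequality the last term is again an error term.
\end{proof}

Summing out a leaf that carries the field $x$ adds the \emph{message} $\pm\phi(x)$ to the field of its neighbour, where $\phi(x)=\artanh(\tanh t\tanh x)$. From $\phi'(x)=\tanh t/(1+(1-\tanh^2t)\sinh^2x)$ we get
\begin{equation}\label{e:phi}
 |\phi|\leq\beta,\qquad0<\phi'\leq\theta,\qquad|\phi''|\leq2\phi' .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $B$ be a connected set whose $(L+1)$-neighbourhood contains no cycle other than those within $B$. Let $B'$ be its $L$-neighbourhood. If $f$ is a function of the spins in $B$ with $|f|\leq1$, then
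\begin{equation}\label{e:KS}
 \sum_u(\partial_u\gamma_{B'}f)^2\leq C_{|B|}\,\alpha^L .
\end{equation}
Moreover, the marginal of $\mu$ on $B$ is within total variation distance $C_{K,|B|}\alpha^{L/2}+o(1)$ of an Ising measure on $B$ with couplings $tA$, whose field equals $h'$ at each vertex with no neighbour outside $B$.
\end{lemma}

\begin{proof}
Sum out the trees attached to $B$. The marginal of $\gamma_{B'}$ on $B$ is then an Ising measure with field $h'+\xi$, where $\xi$ is supported on the vertices with a neighbour outside $B$.
It depends on at most $d|B|(d-1)^L$ spins, those at distance $L+1$ from $B$, and $|\partial_u\xi|\leq\beta\theta^L$ by \eqref{e:phi}.
Since $\gamma_{B'}f$ is a Lipschitz function of $\xi$, this gives \eqref{e:KS}.
By \eqref{e:P}, also $\E|\xi-\E\xi|^2\leq C_{K,|B|}\alpha^L$. As $\E f=\E\gamma_{B'}f+o(1)$ by Lemma~\ref{lem:ibp}, the Ising measure with field $h'+\E\xi$ has the required property.
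\end{proof}

\subsection{Proof of Proposition~\ref{prop:boot}}

Let $\Sigma=\cov(\mu)$, so that $\|\Sigma\|\leq K$. Let $m=\E[\sigma]$ and $H=H_t(m)$, let $\sD$ be the diagonal part of $H$, and set
\[
 \sL=\sD^{-1}(H+\varepsilon\one\one^T).
\]
We have $\sL^{-1}=I+(H+\varepsilon\one\one^T)^{-1}(\sD-H-\varepsilon\one\one^T)$. Thus (BC) and \eqref{e:cont} give
\begin{equation}\label{e:Linv}
 \|\sL^{-1}\|\leq C .
\end{equation}
Our aim is to bound $\|\sL\Sigma\|$. We will choose integers $R\geq3$, $L$, $L'$ and $\ell$ large, in this order, depending on $K$.
Let $r_0=3R+L+1$, and call a vertex \emph{good} if the ball of radius $r_0$ around it induces a tree.

\paragraph{Step 1: rows at good vertices}
For good $v$, apply Lemma~\ref{lem:tree} to the ball of radius $3R$ around $v$. This gives an Ising measure on a tree, with expectation $\tE_v$ and magnetisations $m^v$. It approximates the marginal of $\mu$ in total variation up to
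\[
 \eta:=C_{K,R}\,\alpha^{L/2}+o(1).
\]
Let $Z_v=\Xi_v+Q_v$ be given by Lemma~\ref{lem:star} for $\tE_v$. In particular $\gamma_{\{v\}}\Xi_v=0$. Define
\[
 B_v=\{u:1\leq\dist(u,v)\leq R-1\},\qquad W_v=\gamma_{B_v}Q_v .
\]
The function $W_v$ depends only on $\sigma_v$ and the spins at distance $R$ from $v$.
The $d$ branches at $v$ are independent under $\gamma_{B_v}$. Hence $W_v$ is obtained from the multi-affine extension of $Q_v$ by substituting $x_u=\gamma_{B_v}\sigma_u$ for $\sigma_u$, for each $u\sim v$.
Under $\tE_v$ the branches are independent given $\sigma_v$, and $\tE_v[x_u|\sigma_v]=\tE_v[\sigma_u|\sigma_v]$. So the last identity in \eqref{e:star} implies that, for every branch $\mathcal T$ at $v$,
\begin{equation}\label{e:orth}
 \tE_v[Q_v\,|\,\sigma_v,\sigma_{\mathcal T}]=0,\qquad \tE_v[W_v\,|\,\sigma_v,\sigma_{\mathcal T}]=0 .
\end{equation}
It follows that
\begin{align*}
 \tE_v[\cov_{\gamma_{\{v\}}}(\Xi_v,\sigma_v)]&=1/H_{vv}(m^v),\\
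 \tE_v[\cov_{\gamma_{B_v}}(Q_v,\sigma_w)]&=\tE_v[(Q_v-W_v)\sigma_w]=0\qquad(w\in B_v).
\end{align*}

Let $b\in\R^N$ be supported on good vertices, and let $g=(a,\sigma)$. Apply Lemma~\ref{lem:ibp} to the families $(\{v\},b_v\Xi_v)$ and $(B_v,b_vQ_v)$, and replace $\E$ by $\tE_v$ in each local term. This gives
\[
 \sum_vb_v\cov(Z_v,g)=\sum_v\frac{b_v\tilde a_v}{H_{vv}(m^v)}+\cov\Big(\sum_vb_vW_v,\,g\Big)+\big(O_{K,R}(\eta)+o(1)\big)|a||b| .
\]
Here $\cov(Z_v,g)=\sum_u(H_{vu}/H_{vv})(m^v)\,(\Sigma a)_u$. The coordinates of $m^v$ differ from those of $m$ by at most $2\eta$, so by \eqref{e:cont} we may replace $m^v$ by $m$ at a small cost. Since $\tilde a=a-\varepsilon\one\one^T\Sigma a$, we arrive at
\begin{equation}\label{e:rows}
 \big|(b,(\sL\Sigma-\sD^{-1})a)\big|\leq\sqrt K\,|a|\,\var\Big(\sum_vb_vW_v\Big)^{1/2}+\big(e(\eta)+o(1)\big)|a||b|,
\end{equation}
where $e(\eta)\to0$ as $\eta\to0$ for fixed $K$ and $R$.

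\paragraph{Step 2: the remainder}
We claim that
\begin{equation}\label{e:W}
 \var\Big(\sum_vb_vW_v\Big)\leq\big(C_K\alpha^R+C_{K,R}\,\eta\big)|b|^2 .
\end{equation}
Let $\mathcal V_w$ be the set of good vertices at distance $R$ from $w$. By \eqref{e:P}, the left-hand side is at most
\begin{equation}\label{e:Wsplit}
 2K\sum_vb_v^2\,\E[(\partial_vW_v)^2]+2K\sum_w\E\Big[\Big(\sum_{v\in\mathcal V_w}b_v\,\partial_wW_v\Big)^2\Big].
\end{equation}

Consider the first sum. For $s=\pm1$, let $x_u^s$ be $x_u$ evaluated at $\sigma_v=s$, and let $\bar x_u^s=\tE_v[x_u^s\,|\,\sigma_v=s]$.
By \eqref{e:star}, $W_v$ vanishes if every $x_u$ equals $\bar x_u^{\sigma_v}$. Hence $|\partial_vW_v|\leq C\sum_{u,s}|x_u^s-\bar x_u^s|$.
By \eqref{e:phi} and \eqref{e:P}, $\var(x_u^s)\leq CK\alpha^R$, so the variance of $x^s_u$ under $\tE_v$ is at most $CK\alpha^R+C\eta$.
Conditioning on $\sigma_v=s$ multiplies the law of a branch by a density at most $e^{4\beta}$. Thus $|\bar x_u^s-\tE_v[x_u^s]|^2$ is at most $e^{4\beta}$ times that variance. Altogether,
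\begin{equation}\label{e:diag}
 \E[(\partial_vW_v)^2]\leq CK\alpha^R+C\eta .
\end{equation}

For the second sum, fix $w$ with $\mathcal V_w\neq\emptyset$. The ball of radius $2R$ around $w$ is a tree, which we root at $w$. For $v\in\mathcal V_w$ write $U_v=\partial_wW_v$. We show that
\begin{equation}\label{e:UU}
 |\E[U_vU_{v'}]|\leq C\theta^{2R+2r}+C\eta\qquad\text{if }v,v'\in\mathcal V_w,\ \dist(v,v')=2r .
\end{equation}
Let $w=y_0,y_1,\dots,y_R=v$ be the path from $w$ to $v$, and let $u=y_{R-1}$. Then $U_v=c_v\,\partial_wx_u$, where $c_v$ is bounded and depends only on the spins at $v$ and its descendants. Moreover
\[
 x_u=\tanh\big(k_{R-1}\pm\phi(k_{R-2}\pm\dots\pm\phi(k_1\pm t\sigma_w))\big).
\]
Here $k_j$ is $h'_{y_j}$ plus the messages from the side branches at $y_j$, and $k_{R-1}$ also includes $\pm t\sigma_v$.
By the chain rule, $\partial_wx_u$ is the integral over $[-t,t]$ of $\pm\frac12$ times a product of one factor $\tanh'$ and $R-2$ factors $\phi'$.
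Each factor has logarithmic derivative at most $2$ in absolute value. A change in $k_j$ affects the successive arguments by geometrically decreasing amounts. Therefore
\begin{equation}\label{e:chain}
 |\partial_wx_u|\leq C\theta^R,\qquad\Big|\frac{\partial}{\partial k_j}\partial_wx_u\Big|\leq C\theta^R .
\end{equation}
This proves \eqref{e:UU} for $r=0$.

Now let $r\geq1$. Let $U_v^\circ$ be $U_v$ with the spins at all strict descendants of $v'$ set to $+1$, and define $U_{v'}^\circ$ symmetrically.
These spins enter $U_v$ only through $k_{R-r}$, if at all, and they change it by at most $2\beta\theta^{r-1}$. Hence, by \eqref{e:chain},
\[
 |U_v-U_v^\circ|+|U_{v'}-U_{v'}^\circ|\leq C\theta^{R+r}.
\]
Let $\mathcal T$ be the branch at $v$ that contains $w$. It also contains $v'$ and its descendants. Since \eqref{e:orth} holds for every value of $\sigma_{\mathcal T}$, both $U_v$ and $U_v^\circ$ have mean zero under $\tE_v[\,\cdot\,|\,\sigma_v,\sigma_{\mathcal T}]$.
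On the other hand, $U_{v'}^\circ$ is a function of $(\sigma_v,\sigma_{\mathcal T})$.
All these functions are bounded and depend only on spins within distance $3R$ of $v$. So $\E[U_vU_{v'}^\circ]$ and $\E[U_v^\circ U_{v'}^\circ]$ are $O(\eta)$, and by symmetry so is $\E[U_v^\circ U_{v'}]$. Thus
\[
 \E[U_vU_{v'}]=\E[(U_v-U_v^\circ)(U_{v'}-U_{v'}^\circ)]+O(\eta),
\]
which proves \eqref{e:UU}.

Given $v$, at most $d(d-1)^r$ vertices $v'\in\mathcal V_w$ are at distance $2r$ from it. Since $\alpha<1$, the matrix $(\E[U_vU_{v'}])_{v,v'}$ has absolute row sums at most $C\theta^{2R}+C_R\eta$.
Each $v$ belongs to $d(d-1)^{R-1}$ of the sets $\mathcal V_w$. Hence the sum over $w$ in \eqref{e:Wsplit} is at most $(C\alpha^R+C_R\eta)|b|^2$. With \eqref{e:diag}, this proves \eqref{e:W}.

Write $1_S$ for the coordinate projection onto a set $S$. By \eqref{e:rows} and \eqref{e:W}, we can fix $R$ and then $L$ so that, for all large $\ell$,
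\begin{equation}\label{e:good}
 \|1_{\rm good}\,\sL\Sigma\|\leq\|\sD^{-1}\|+1\leq2 .
\end{equation}

\paragraph{Step 3: short cycles}
Let the sets $S_i$ be the $(r_0+1)$-neighbourhoods of the cycles of length at most $2r_0+1$. Their union $S$ contains all vertices that are not good, together with their neighbours. Let $B_i$ be the $L'$-neighbourhood of $S_i$.
For large $\ell$, the $\lfloor\ell/4\rfloor$-neighbourhoods of these cycles are disjoint and contain no further cycle. In particular $|S|=o(1)N$. We claim that
\begin{equation}\label{e:SS}
 \|1_S\Sigma1_S\|\leq C,
\end{equation}
where it is important that $C$ does not depend on $K$.

First, for any fields, the covariance of $\gamma_{B_i}$ has norm at most $e^{2\beta}(1-\sqrt\alpha)^{-2}$; see \cite{LMRW} for similar bounds.
Indeed, deleting an edge of the cycle changes probabilities, and hence variances, by a factor at most $e^{2\beta}$.
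On the remaining tree, correlation coefficients multiply along paths, so $|\cov(\sigma_u,\sigma_v)|\leq\theta^{\dist(u,v)}$.
Root this tree at a leaf, and let $\Pi_{uv}=1$ if $v$ is the parent of $u$ and $\Pi_{uv}=0$ otherwise. Then $\|\Pi\|\leq\sqrt{d-1}$, and $(\theta^{\dist(u,v)})_{u,v}$ is bounded entrywise by $\sum_{j,j'\geq0}\theta^{j+j'}\Pi^j(\Pi^T)^{j'}$. This gives the bound.

Now let $a$ be supported on $S$, let $f_i=\sum_{u\in S_i}a_u\sigma_u$, and let $g=\sum_if_i$. By \eqref{e:ibp},
\[
 \var(g)=\sum_i\E[\var_{\gamma_{B_i}}(f_i)]+\cov\Big(\sum_i\gamma_{B_i}f_i,\,g\Big)+o(1)|a|^2 .
\]
The multiplier in $\tilde a$ has been absorbed in the error, using $\varepsilon|\cov(M,g)|\leq C_KN^{-1/2}|a|$ and $\sum_u|a_u|\leq\sqrt{|S|}\,|a|$.
The first term is at most $C|a|^2$.
The functions $\gamma_{B_i}f_i$ depend on disjoint sets of spins, so by \eqref{e:P} and \eqref{e:KS} the second term is at most $C_{K,R,L}\,\alpha^{L'/2}|a|^2$. Taking $L'$ and then $\ell$ large proves \eqref{e:SS}.

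\paragraph{Step 4: conclusion}
By \eqref{e:SS}, $\|1_S\Sigma\|\leq\|1_S\Sigma^{1/2}\|\,\|\Sigma^{1/2}\|\leq C\|\Sigma\|^{1/2}$.
The matrix $\sD^{-1}H$ has bounded norm, and its rows at vertices that are not good are supported on $S$. Hence
\[
 \|(I-1_{\rm good})\sL\Sigma\|\leq C\|1_S\Sigma\|+\varepsilon\sqrt{|S|N}\,K\leq C\|\Sigma\|^{1/2}+o(1).
\]
Together with \eqref{e:Linv} and \eqref{e:good}, this gives $\|\Sigma\|\leq C(1+\|\Sigma\|^{1/2})$ for large $\ell$. Thus $\|\Sigma\|\leq\chi_0$, with $\chi_0$ independent of $K$. \qed

\subsection{Proof of Theorem~\ref{thm:cov}}

\paragraph{The penalised measure}
Take $\ell$ from Proposition~\ref{prop:boot} with $K=e^{6d\beta\chi_0}$.
The function $\chi(t)$ is continuous, because $|\log(\mu_{t,h}/\mu_{t',h})|\leq CN|t-t'|$ uniformly in $h$. Also $\chi(0)=1$.
Suppose there were a first $t\leq\beta$ with $\chi(t)=2\chi_0$. Then \eqref{e:P} would hold at this $t$ for all $h$, and Proposition~\ref{prop:boot} would give $\chi(t)\leq\chi_0$, a contradiction.
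Hence $\mu=\mu_{\beta,h}$ satisfies \eqref{e:varcons}, \eqref{e:P} and \eqref{e:L4} for every $h$, with constants depending only on $d,\beta,\delta$.

\paragraph{Restoring the constraint}
Let $\mathcal N$ be the number of plus spins. Adding a multiple of $\one$ to $h$ does not change $\nu=\nu_{\beta,h}$, so we may assume that $\E_\mu[\mathcal N]=k$. Let
\[
 V=\sum_ie^{-2|h_i|},\qquad g=(a,\sigma),
\]
and let $V_0=V_0(d,\beta,\delta)$ be a large constant. We must show that $\var_\nu(g)\leq C|a|^2$.

Suppose first that $V\leq V_0$. Let $\sigma_i^*$ be the sign of $h_i$, with $\sigma_i^*=1$ if $h_i=0$. Let $n_\pm$ be the number of sites with $\sigma_i^*=\pm1$ and $\sigma_i\neq\sigma_i^*$.
Since $\mu(\sigma_i\neq\sigma_i^*)\leq Ce^{-2|h_i|}$ and $\E_\mu[\mathcal N]=k$, we have $|n_+-n_-|=|k-\mathcal N(\sigma^*)|\leq CV$ on $\Omega_{N,k}$.
If $\sigma_i^*=1$ and $\sigma_j^*=-1$, exchanging the two spins shows that $\nu(\sigma_i=-1,\sigma_j=1)\leq Ce^{-2|h_i|-2|h_j|}$. Thus $\E_\nu[n_+n_-]\leq CV^2$.
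As $n_++n_-\leq|n_+-n_-|+2\sqrt{n_+n_-}$, we get
\[
 \var_\nu(g)\leq\E_\nu[(a,\sigma-\sigma^*)^2]\leq4|a|^2\,\E_\nu[n_++n_-]\leq CV_0|a|^2 .
\]

Now suppose that $V>V_0$. We use the decomposition $\mu=\E[\mu^Y]$ into product measures with fields $h+Y$, where $Y=Y_\beta$.
Each $Y_i$ is a bounded variable plus a centred Gaussian of bounded variance, so $\E[e^{2|Y_i|}]\leq C$.
Let $v_i=\frac14\cosh^{-2}(h_i+Y_i)$ and $v=\sum_iv_i=\var_{\mu^Y}(\mathcal N)$. Then
\begin{equation}\label{e:v}
 \E[v]\leq CV,\qquad\E[1/v]\leq C/V,\qquad\E\big[(\E_{\mu^Y}[\mathcal N]-k)^2\big]\leq CV .
\end{equation}
The second bound is Jensen's inequality with weights $e^{-2|h_i|}/V$. The third follows from \eqref{e:varcons} applied to $\mathcal N$.

By Markov's inequality, with probability at least $1/2$ we have $V/C\leq v\leq CV$ and $|\E_{\mu^Y}[\mathcal N]-k|\leq C\sqrt V$.
For a sum of independent Bernoulli variables with variance $v$, the point probabilities differ from the Gaussian density with the same mean and variance by at most a universal constant times $1/v$; see \cite{Pit}. If $V_0$ is large enough, it follows that
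\begin{equation}\label{e:lower}
 \mu(\mathcal N=k)\geq c/\sqrt V .
\end{equation}

For the upper bound, let $n_j=(1+\sigma_j)/2$. For $|x|\leq\pi$,
\[
 |\E_{\mu^Y}[e^{\mathrm ixn_j}]|\leq e^{-cv_jx^2},\qquad|\cov_{\mu^Y}(\sigma_j,e^{\mathrm ixn_j})|\leq2v_j|x| .
\]
Expanding the square and using $(\sum_j|a_j|v_j)^2\leq|a|^2v$, we find
\[
 \big|\E_{\mu^Y}[(g-\E_{\mu^Y}g)^2e^{\mathrm ix\mathcal N}]\big|\leq C|a|^2(1+vx^2)e^{-cvx^2},\qquad|\E_{\mu^Y}[e^{\mathrm ix\mathcal N}]|\leq e^{-cvx^2}.
\]
By Fourier inversion,
\[
 \E_{\mu^Y}\big[(g-\E_\mu g)^2\,1_{\mathcal N=k}\big]\leq\frac C{\sqrt v}\Big(|a|^2+(\E_{\mu^Y}g-\E_\mu g)^2\Big).
\]
Average over $Y$. By the Cauchy--Schwarz inequality, \eqref{e:v} and \eqref{e:L4}, the average is at most $C|a|^2/\sqrt V$. Dividing by \eqref{e:lower} gives $\var_\nu(g)\leq C|a|^2$. \qed

\section{From the covariance bound to the log-Sobolev inequality}\label{sec:lsi}

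In this section we prove Theorem~\ref{thm:lsi}. For a random observation $\zeta$ of $\sigma$, write $\ent(F|\zeta)$ for the entropy of $F$ under the conditional law of $\sigma$ given $\zeta$.
If $\zeta$ can be generated from another observation $\zeta'$ and independent randomness, then concavity gives
\begin{equation}\label{e:dp}
 \E[\ent(F|\zeta')]\leq\E[\ent(F|\zeta)] .
\end{equation}

\subsection{Infinite temperature measure}

Identify $\sigma$ with its set $I$ of plus spins. We use two known results.

First, let $\pi=\nu_{0,h}$ be a product measure conditioned on $|I|=k$. Its generating polynomial is stable, hence log-concave \cite{BBL}. Therefore, by \cite{CGM} (see also \cite[Appendix~A]{BBD}), if $J$ is a uniformly random subset of $I$ of size $k-p$, then
\begin{equation}\label{e:CGM}
 \E[\ent_\pi(F|J)]\geq\frac pk\ent_\pi(F).
\end{equation}

Second, the uniform measure on the $p$-subsets of an $n$-set, $1\leq p\leq n/2$, satisfies
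\begin{equation}\label{e:LY}
 \var(F)\leq\frac Cn\sum_{i,j}\E[(\nabla_{ij}F)^2],\qquad\ent(F^2)\leq\frac{C\log(n/p)}n\sum_{i,j}\E[(\nabla_{ij}F)^2],
\end{equation}
with a universal constant, by \cite{DS} and \cite[Theorem~5]{LY}.

\begin{lemma}\label{lem:inf}
The inequalities \eqref{e:lsi} hold for $\pi=\nu_{0,h}$, with a constant depending only on $\bar h\geq\max_i|h_i|$.
\end{lemma}

\begin{proof}
We remove the field by a thinning, as in the field dynamics of \cite{CFYZ}.
Write $\pi(I)\propto\prod_{i\in I}w_i$, where $w_i=e^{2(h_i+\bar h)}\in[1,\Lambda]$ and $\Lambda=e^{4\bar h}$.
Let $J$ contain each $i\in I$ independently with probability $1-1/w_i$. Given $J$, the set $I\setminus J$ is uniform among the $p$-subsets of $J^c$, where $p=k-|J|$.

The set $J$ is a further thinning of the set $J'$ that contains each $i\in I$ independently with probability $1-1/\Lambda$. Conditioning on $|J'|$, which is independent of $I$, we get from \eqref{e:CGM} and \eqref{e:dp} that
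\begin{equation}\label{e:thin}
 \ent_\pi(F^2)\leq\Lambda\,\E[\ent_\pi(F^2|J')]\leq\Lambda\,\E[\ent_\pi(F^2|J)] .
\end{equation}
Now apply \eqref{e:LY} with $n=N-k+p$, noting that $n\geq N/2$ and $n\geq2p$. The entropy vanishes if $p=0$, so
\[
 \ent_\pi(F^2)\leq\frac{C\Lambda}N\,\E\Big[\log\Big(\frac{2N}{p+1}\Big)\sum_{i,j}(\nabla_{ij}F)^2\Big].
\]
Given $I$, the variable $p$ dominates a binomial variable with parameters $k$ and $1/\Lambda$. Hence $\E[1/(p+1)\,|\,I]\leq\Lambda/k$. By Jensen's inequality, the logarithm has conditional mean at most $\log(2\Lambda N/k)\leq C(\bar h)\log(N/k)$.
For the variance, expand \eqref{e:thin} around $F=1$ and use the first inequality in \eqref{e:LY}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lsi}}

The Gaussian decomposition produces unbounded fields, to which Lemma~\ref{lem:inf} does not apply. We use instead the decoration transformation \cite{Fis}, and show that it reveals less information than a Gaussian observation.

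Define $b>0$ by $\cosh2b=e^{2\beta}$. For an edge $e=ij$ with $i<j$, let $x_e=\sigma_i+A_{ij}\sigma_j$, so that $\cosh(bx_e)=e^{\beta(1+A_{ij}\sigma_i\sigma_j)}$.
Given $\sigma\sim\nu$, let $\zeta_e\in\{\pm1\}$ be independent, with probabilities $e^{b\zeta_ex_e}/(2\cosh(bx_e))$.
The denominators cancel the interaction. Thus, given $\zeta$, the law $\pi^\zeta$ of $\sigma$ is a conditioned product measure with fields bounded by $\bar h+db$.

Next take $Y$ from Lemma~\ref{lem:loc} with $\varpi=\nu$ and $\Gamma$ the identity. Since $(\sigma,\sigma)=N$, each $\varpi_s$ is a canonical Ising measure at inverse temperature $\beta$. So (CC) gives
\begin{equation}\label{e:gauss}
 \ent_\nu(F)\leq e^{\chi T}\,\E\big[\ent_\nu(F\,|\,(Y_s)_{s\leq T})\big].
\end{equation}
We claim that $\zeta$ can be generated from $(Y_s)_{s\leq T}$ if $T=T(d,\beta)$ is large.
Divide $[0,T]$ into $d$ equal intervals, and at each vertex $i$ assign distinct intervals to the edges at $i$.
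The sign of the increment of the $i$-th coordinate of $Y$ over one interval is a copy of $\sigma_i$, flipped with a probability that tends to $0$ as $T\to\infty$. All these errors are independent.
Each edge $ij$ thus receives its own noisy copy of $(\sigma_i,\sigma_j)$, through a $4\times4$ stochastic matrix $\mathsf N_T$ that tends to the identity.
Let $\mathsf W$ be the $4\times2$ stochastic matrix taking $(\sigma_i,\sigma_j)$ to $\zeta_e$. Its entries are positive, so $\mathsf N_T^{-1}\mathsf W$ is stochastic for large $T$. Applying this matrix to the noisy copy, independently for each edge, produces $\zeta$.

By \eqref{e:gauss}, \eqref{e:dp} and Lemma~\ref{lem:inf},
\[
 \ent_\nu(F^2)\leq e^{\chi T}\,\E[\ent_{\pi^\zeta}(F^2)]\leq C\log(N/k)\,\E[D_{\pi^\zeta}(F)]=C\log(N/k)\,D_\nu(F).
\]
The same argument applies to the variance. \qed

\section{Recovering the Kawasaki Dirichlet form}\label{sec:comp}

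It remains to prove Theorem~\ref{thm:comp}. We apply the expansion of $G$ twice, once to the set of holes and once to the set of particles. Around any vertex, the local densities of these two sets add up to one.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\epsilon=1/(4(\bar B+1))$. Let $P$ be the transition matrix of $R$ steps of the lazy random walk on $G$, with $R=R(d,\lambda,\bar B)$ so large that
\begin{equation}\label{e:Pexp}
 P\leq\epsilon\,\mathrm{Id}+\frac1N\one\one^T .
\end{equation}
Set $\mathcal E=\sum_{i,j}P_{ij}\E_\nu[(\nabla_{ij}F)^2]$.
An exchange of two vertices at distance at most $R$ is a product of fewer than $2R$ exchanges along edges of a geodesic. Each of these changes $\nu$ by a factor at most $\bar B$, and each edge is used by a bounded number of pairs. Hence $\mathcal E\leq C(d,R,\bar B)\DK_\nu(F)$, and it suffices to bound $D_\nu(F)$ by $\mathcal E$.

We view configurations as $k$-sets $I$. For a $(k-1)$-set $J$, let $\bar F(J)$ be the average of $F(J+j)$ over $j\notin J$. Let $w(J)=\min_{j\notin J}\nu(J+j)$, so that $w(J)\leq\nu(J+j)\leq\bar Bw(J)$. Define
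\[
 \psi(I,i)=F(I)-\bar F(I-i)\quad(i\in I),\qquad\mathcal S=\sum_I\nu(I)\sum_{i\in I}\psi(I,i)^2 .
\]
Then
\begin{equation}\label{e:DS}
 D_\nu(F)=\frac2N\sum_J\sum_{i,j\notin J}\nu(J+i)\big(F(J+i)-F(J+j)\big)^2\leq4\bar B\mathcal S .
\end{equation}
Write $P(i,U)=\sum_{j\in U}P_{ij}$. Every vector $z$ supported on $U\subset[N]$ satisfies
\begin{equation}\label{e:ident}
 \sum_{i\in U}P(i,U)z_i^2=\frac12\sum_{i,j\in U}P_{ij}(z_i-z_j)^2+(z,Pz).
\end{equation}

\emph{Holes.} Fix $J$, and take $U=J^c$ and $z_i=\psi(J+i,i)$. Then $\sum_iz_i=0$, so $(z,Pz)\leq\epsilon|z|^2$ by \eqref{e:Pexp}. Also $z_i-z_j=F(J+i)-F(J+j)$.
Multiply \eqref{e:ident} by $\bar Bw(J)$ and sum over $J$. Since $J^c\supset I^c$ for $I=J+i$, we obtain
\begin{equation}\label{e:holes}
 \sum_I\nu(I)\sum_{i\in I}P(i,I^c)\,\psi(I,i)^2\leq\frac{\bar B}2\mathcal E+\bar B\epsilon\,\mathcal S .
\end{equation}

\emph{Particles.} Fix $I$, and take $U=I$ and $z_i=\psi(I,i)$. Now $(z,Pz)\leq(\epsilon+k/N)|z|^2\leq(\epsilon+\frac12)|z|^2$. For distinct $i,j\in I$,
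\[
 z_i-z_j=\bar F(I-j)-\bar F(I-i)=-\frac1{N-k+1}\sum_{l\notin I}\nabla_{ij}F(I-j+l).
\]
Each set $I-j+l$ arises from at most $k\leq N-k+1$ pairs $(I,l)$, and $\nu(I)\leq\bar B\nu(I-j+l)$. By the Cauchy--Schwarz inequality,
\[
 \sum_{I\ni i,j}\nu(I)\big(\psi(I,i)-\psi(I,j)\big)^2\leq\bar B\,\E_\nu[(\nabla_{ij}F)^2].
\]
Multiplying \eqref{e:ident} by $\nu(I)$ and summing over $I$ therefore gives
\begin{equation}\label{e:particles}
 \sum_I\nu(I)\sum_{i\in I}P(i,I)\,\psi(I,i)^2\leq\frac{\bar B}2\mathcal E+\Big(\epsilon+\frac12\Big)\mathcal S .
\end{equation}

Since $P(i,I)+P(i,I^c)=1$, adding \eqref{e:holes} and \eqref{e:particles} gives $\mathcal S\leq\bar B\mathcal E+\frac34\mathcal S$. With \eqref{e:DS}, we conclude that $D_\nu(F)\leq16\bar B^2\mathcal E$.
\end{proof}

\appendix
\section{Lower bound on the mixing time}\label{app}

This is the usual argument by a distinguishing statistic. Assume that $k/N$ is bounded below, and let $\bar\sigma=\sigma-\E_\nu[\sigma]$.
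Exchanges alter $\nu$ by a bounded factor, so $\var_\nu(\sigma_i)\geq c$ for all $i$. The Dirichlet form of the discrete-time chain evaluated at $\sigma_i$ is $O(1/N)$.
The transition matrix is positive semidefinite. Hence Jensen's inequality for the spectral measure of $\bar\sigma_i$ shows that the stationary chain satisfies
\[
 \E[(\bar\sigma(0),\bar\sigma(n))]\geq cN(1-C/N)^n .
\]
Take $n=\lfloor\epsilon N\log N\rfloor$. There is then a starting point $\sigma^0$ for which $g=(\bar\sigma^0,\bar\sigma)$ has mean at least $cN^{1-C\epsilon}$ at time $n$. Under $\nu$, the function $g$ has mean $0$ and, by (CC), variance $O(N)$.

To bound the variance at time $n$, generate each step from an independent uniform edge and a uniform variable in $[0,1]$.
Resampling one step creates at most four disagreements. If there are $j$ disagreements, the next step increases their number by at most $2$, and does so with probability at most $Cj/N$.
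The final number of disagreements thus has second moment at most $Ce^{Cn/N}$. By the Efron--Stein inequality, the variance of $g$ at time $n$ is at most $CN^{1+C\epsilon}\log N$.
For small $\epsilon$, Chebyshev's inequality now shows that the total variation distance from $\nu$ at time $n$ tends to $1$.

\end{document}
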